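\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\qT}{\widehat{\mathbb{C}_q[\mathbb{T}]}}
\newcommand{\ua}{\underline{a}}
\newcommand{\un}{\underline{n}}
\newcommand{\gv}{\,|\,}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
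\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The quantized Riemann-Hilbert problem via Liouville's theorem]{The quantized Riemann-Hilbert problem of Donaldson-Thomas theory via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri, Bridgeland and Stoppa solved the quantum Riemann-Hilbert problem of the doubled A$_1$ refined BPS structure in terms of the gamma function. We give a short proof of their theorem which starts from the definition of that function. One telescoping sum controls the solution at the origin, and Liouville's theorem then forces both its normalization and its jumps.
\end{abstract}

\maketitle

\section{Introduction}

Gaiotto, Moore and Neitzke \cite{GMN} observed that Donaldson-Thomas (DT) invariants can serve as the jumping data of a Riemann-Hilbert problem. An axiomatic version was given by Bridgeland \cite{Br}, and for finite uncoupled BPS structures its solution was expressed through the gamma function in \cite{Ba,Br}. Barbieri, Bridgeland and Stoppa \cite{BBS} then posed and solved the corresponding quantum problem, in which the jumps come from refined DT invariants and act on a quantum torus algebra.

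Their proof follows \cite[Lemma 3.1]{Ba} and rests on two separate theorems. Euler's reflection formula gives the jumps, and Stirling's expansion of $\log\Gamma(w+\eta)$ in complex sectors gives the limit at the origin. Other approaches to these problems and functions go through Cauchy integrals and Binet's formula \cite[Section 3]{Ba}, non-commutative integral equations \cite{AB}, or Borel-Laplace sums \cite{FO}.

In this paper we prove the main theorem of \cite{BBS} without assuming either classical formula, and without integral representations or the product formula for the sine. We need only Euler's definition of the gamma function, two terms of the logarithmic series, and Liouville's theorem. The saving comes from making the condition at the origin imply the jumping condition. A telescoping sum shows that the scalar function defining the solution has some limit $c$. The error in the jumping relation is then a bounded entire function, and its value at one point shows both that there is no error and that $c=1$.

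The whole proof consists of Proposition \ref{key} and Section \ref{solution}. The remaining sections deduce the adjoint form of the solution and the general uncoupled case.

\subsection{The doubled A$_1$ example}

Fix $z\in\bC^*$. The doubled A$_1$ refined BPS structure has generators $\alpha,\alpha^\vee$ with $\langle\alpha^\vee,\alpha\rangle=1$, central charges $Z(\alpha)=z$ and $Z(\alpha^\vee)=0$, and just two nonzero invariants $\Omega(\pm\alpha)=1$. We recall the objects attached to it in \cite{BBS}.

Let $\cH$ be the upper half-plane and $\cM$ the field of meromorphic functions of $(\tau,\theta)\in\cH\times\bC$. Writing $y=y_{\alpha^\vee}$, the extended quantum torus algebra is
\[
\qT=\bigoplus_{k\in\bZ}\cM\cdot y^k,\qquad y*f(\tau,\theta)=f(\tau,\theta+\tau)\cdot y .
\]
Put $q=e^{2\pi i\tau}$ and $\bE_q(u)=\prod_{k\geq0}(1-q^ku)$. The active rays $\ell_\pm=\pm\bR_{>0}\cdot z$ carry the automorphisms
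\[
\bS_q(\ell_\pm)=\Ad_{\DT_q(\ell_\pm)},\qquad \DT_q(\ell_\pm)=\bE_q\big(-e^{\pi i\tau\pm2\pi i\theta}\big)^{-1}\in\cM,
\]
and each $t\in\bC^*$ gives an automorphism
\[
\epsilon_Z(t)\colon f(\tau,\theta)\cdot y^k\mapsto f\Big(\tau,\theta+\frac{z}{2\pi it}\Big)\cdot y^k .
\]
The quantum Riemann-Hilbert problem asks for two families of automorphisms $\Phi_\pm(t)$, defined for $t\in\bC^*\setminus i\ell_\pm$, which differ by the $\bS_q(\ell_\pm)$, behave like $\epsilon_Z(t)^{-1}$ near $t=0$, and grow at most polynomially near $t=\infty$. It is stated precisely as Problem \ref{problem}.

\subsection{Solution to the doubled A$_1$ problem}

Throughout, logarithms and powers take their principal values on $\Pi=\bC\setminus\bR_{\leq0}$. For $w\in\Pi$ and $\eta\in\bC$ the modified gamma function is
\begin{equation}\label{Lambda}
\Lambda(w,\eta)=\frac{1}{\sqrt{2\pi}}\cdot\Gamma(w+\eta)\cdot e^w\cdot w^{\frac12-w-\eta}.
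\end{equation}
The following is \cite[Theorem 1.5]{BBS}.

\begin{thm}\label{main}
Let $z\in\bC^*$. There are unique automorphisms $\Psi_\pm(t)$ of $\qT$ which fix $\cM$ pointwise and satisfy
\[
\Psi_\pm(t)(y)=\Lambda\Big(\pm\frac{z}{2\pi it},\ \frac12\mp\Big(\theta+\frac\tau2\Big)\Big)^{\pm1}\cdot y .
\]
The maps $\Phi_\pm(t)=\Psi_\pm(t)\circ\epsilon_Z(t)^{-1}$ solve Problem \ref{problem}.
\end{thm}

The limit at $t=0$ is obtained on a larger region than the closed sectors covered by the proof in \cite{BBS}, and this region is optimal (Remark \ref{sharp}).

\subsection{Origins of the argument}

Theorem \ref{main} implies both the reflection formula and the leading term of Stirling's formula. Every proof must therefore either quote these results or contain them; ours obtains the two together from one estimate.

The individual devices are classical. The telescoping sum is a shifted form of Gudermann's series, for which see \cite[Chapter 2]{Re}. Ahlfors \cite[Chapter 5]{Ah} uses the reflection formula to find the constant in Stirling's formula, whereas here the reflection formula is part of the output. Proofs of the reflection formula by periodicity and growth arguments can be found in \cite{GS,PM}, and Liouville's theorem is used in \cite{Ba,Br} to prove uniqueness of solutions. The Appendix uses a telescoping series due to Barnes \cite{Barnes}, which was revisited by Noronha \cite{No}.

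\section{Special functions}

In this section we establish the properties of $\Lambda$ needed for Theorem \ref{main}. We then introduce the function which appears in the adjoint form of the solution.

\subsection{Modified gamma function}

We start from Euler's definition \cite[Section 12.11]{WW}
\[
\Gamma(x)=\lim_{n\to\infty}\frac{(n-1)!\,n^x}{x(x+1)\cdots(x+n-1)} .
\]
Thus $\Gamma$ is meromorphic, with no zeroes and with simple poles at $0,-1,-2,\dots$, and
\begin{equation}\label{euler}
\Gamma(1)=1,\qquad\Gamma(x+1)=x\,\Gamma(x),\qquad\lim_{n\to\infty}\frac{\Gamma(x+n)}{\Gamma(n)\,n^x}=1 .
\end{equation}
Nothing else about $\Gamma$ will be used. Let $d(w)$ denote the distance from $w$ to $\bR_{\leq0}$.

\begin{prop}\label{key}
For each $\eta\in\bC$ the following statements hold.
\begin{itemize}
\item[(a)] $\Lambda(w,\eta)\to1$ as $d(w)\to\infty$.\smallskip
\item[(b)] If $\pm\Im(w)>0$ then $\Lambda(w,\eta)\cdot\Lambda(-w,1-\eta)=\big(1-e^{\pm2\pi i(w+\eta)}\big)^{-1}$.\smallskip
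\item[(c)] There is a $k>0$ such that $|w|^k<|\Lambda(w,\eta)|<|w|^{-k}$ for all small $w\in\Pi$.
\end{itemize}
\end{prop}

\begin{proof}
Write $x=w+\eta$. We first prove (a) with an unknown constant in place of $1$. For large $w\in\Pi$, the recurrence in \eqref{euler} gives $\Lambda(w,\eta)=e^{g(w)}\cdot\Lambda(w+1,\eta)$, where
\[
g(w)=\Big(w+\eta+\frac12\Big)\log\Big(1+\frac1w\Big)-1-\log\Big(1+\frac\eta w\Big)=O\big(|w|^{-2}\big).
\]
The estimate holds because the first term is $1+\eta/w+O(|w|^{-2})$. Taking $\eta=0$, we see that the positive numbers $\Lambda(n,0)$ tend to a limit $0<c<\infty$. For any $w$ and $\eta$ the sequence $\Lambda(w+n,\eta)$ has the same limit, since by \eqref{euler}
\[
\frac{\Lambda(w+n,\eta)}{\Lambda(n,0)}=\frac{\Gamma(x+n)}{\Gamma(n)\,n^x}\cdot e^w\Big(1+\frac wn\Big)^{\frac12-x-n}\longrightarrow1 .
\]
When $d=d(w)$ is large we can therefore telescope to get $\Lambda(w,\eta)=c\cdot\exp\sum_{n\geq0}g(w+n)$. Each $|w+n|$ is at least $d$ and at least $|n+\Re(w)|$, so this sum is bounded by a constant multiple of
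\[
\sum_{n\in\bZ}\frac1{d^2+(n+\Re(w))^2}\leq\frac1{d^2}+\frac\pi d .
\]
Hence $\Lambda(w,\eta)\to c$ as $d(w)\to\infty$.

Now let $\pm\Im(w)>0$, so that $\log(-w)=\log(w)\mp\pi i$. Substituting in \eqref{Lambda} gives
\begin{equation}\label{J}
\big(1-e^{\pm2\pi ix}\big)\cdot\Lambda(w,\eta)\cdot\Lambda(-w,1-\eta)=\Gamma(x)\,\Gamma(1-x)\,\frac{\sin\pi x}{\pi}=:J(x).
\end{equation}
The function $J$ is entire, because the zeroes of the sine cancel the poles. By \eqref{euler} it has period $1$ and $J(0)=1$. Taking $\eta=0$ on the left of \eqref{J} shows that $J(x)\to c^2$ uniformly as $\Im(x)\to\pm\infty$. So $J$ is bounded, and Liouville's theorem gives $J\equiv1$ and $c^2=1$. This proves (a) and (b).

Part (c) is read off from \eqref{Lambda}, since $\Gamma(w+\eta)$ is a nonzero meromorphic germ at $w=0$ and $\arg(w)$ is bounded.
\end{proof}

\begin{remark}\label{sharp}
Part (a) cannot be improved. Suppose that $w\to\infty$ in $\Pi$ along a sequence on which $d(w)$ is bounded. Then $d(-w)\to\infty$, so (a) and (b) give
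\[
\Lambda(w,\eta)^{-1}=\big(1-e^{\pm2\pi i(w+\eta)}\big)\big(1+o(1)\big).
\]
As $\Im(w)$ is bounded, the exponential stays away from zero, and $\Lambda(w,\eta)$ does not tend to $1$.
\end{remark}

\subsection{Modified double gamma function}\label{double}

This subsection plays no part in the proof of Theorem \ref{main}. Take $\ua=(a_1,\dots,a_N)\in\Pi^N$ with $|\arg a_i-\arg a_j|<\pi$ for all $i,j$. The sector
\[
\Sigma=\big\{w\in\Pi:|\arg w-\arg a_i|<\pi\text{ for all }i\big\}
\]
is preserved by adding any $a_i$. For $x\in\Sigma$, the Barnes zeta and gamma functions are
\[
\zeta_N(s,x\gv\ua)=\sum_{\un\in\bZ_{\geq0}^N}(x+\un\cdot\ua)^{-s},\qquad\log\Gamma_N(x\gv\ua)=\partial_s\zeta_N(s,x\gv\ua)\big|_{s=0}.
\]
The series converges for $\Re(s)>N$, and its continuation in $s$ is recalled in the Appendix. The multiple Bernoulli polynomials are given by
\begin{equation}\label{bern}
\frac{u^Ne^{\eta u}}{\prod_i(e^{a_iu}-1)}=\sum_{k\geq0}B_{N,k}(\eta\gv\ua)\,\frac{u^k}{k!}.
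\end{equation}
For $N=2$, the modified double gamma function of \cite[Section 2.4]{BBS} is
\[
F(w,\eta\gv\ua)=\Gamma_2(w+\eta\gv\ua)\cdot\exp\Big(\frac12B_{2,2}(w+\eta\gv\ua)\log w-\frac{3w^2}{4a_1a_2}-B_{2,1}(\eta\gv\ua)\,w\Big).
\]
The next result is proved in the Appendix.

\begin{prop}\label{F}
The function $F$ has the following properties.
\begin{itemize}
\item[(a)] $F(w,\eta\gv1,\tau)$ extends meromorphically to $(w,\eta,\tau)\in\Pi\times\bC\times\cH$, and
\[
F(w,\eta\gv1,\tau)=\Lambda(w,\eta)\cdot F(w,\eta+\tau\gv1,\tau).
\]
\item[(b)] As $w\to\infty$ in any closed subsector of $\Sigma$,
\[
\log F(w,\eta\gv\ua)\sim\sum_{k\geq1}\frac{(-1)^kB_{2,k+2}(\eta\gv\ua)}{k(k+1)(k+2)}\,w^{-k}.
\]
\end{itemize}
\end{prop}

When $\Re(a_i)>0$ the sector $\Sigma$ contains the half-plane $\Re(w)>0$, which is the range of (b) given in \cite{BBS}.

\section{The quantum Riemann-Hilbert problem for doubled A$_1$}

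In this section we state the problem precisely and prove Theorem \ref{main}. We write $w=z/2\pi it$ throughout. Then $t\notin i\ell_\pm$ means $\pm w\in\Pi$, and $\pm\Re(t/z)>0$ means $\mp\Im(w)>0$.

\subsection{Statement of the problem}

As in \cite[Section 3.5]{BBS}, analytic properties of a family of automorphisms $\phi(t)$ are tested on the coefficients $f_k(\tau,\theta,t)$ of $\phi(t)(b)=\sum_kf_k\cdot y^k$, for every $b\in\qT$. The family is meromorphic if the $f_k$ are meromorphic. Limits are taken at each $(\tau,\theta)$ where the coefficients of $b$ are defined. The family has bounded growth if, whenever $t\mapsto f_k(\tau,\theta,t)$ is a well-defined nonzero meromorphic function, it satisfies $|t|^{-m}<|f_k|<|t|^m$ for some $m$ and all large $t$.

\begin{problem}\label{problem}
Find meromorphic maps $\Phi_\pm\colon\bC^*\setminus i\ell_\pm\to\Aut\qT$ such that
\begin{itemize}
\item[(qRH1)] $\Phi_+(t)=\Phi_-(t)\circ\bS_q(\ell_\pm)^{\pm1}$ when $\pm\Re(t/z)>0$;\smallskip
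\item[(qRH2)] $\Phi_\pm(t)\circ\epsilon_Z(t)\to\id$ as $t\to0$ with $d(\pm w)\to\infty$;\smallskip
\item[(qRH3)] $\Phi_\pm(t)$ has bounded growth as $t\to\infty$.
\end{itemize}
\end{problem}

This is the problem of \cite[Section 3.6]{BBS}, where the manner in which $t\to0$ is left implicit. The proof given there applies in closed subsectors of $\bC^*\setminus i\ell_\pm$, and (qRH2) includes all of these. By Remark \ref{sharp}, the limit fails for the maps of Theorem \ref{main} under any approach to $t=0$ not allowed in (qRH2).

\subsection{The solution}\label{solution}

Replace $\theta$ by the coordinate
\[
\eta=\tfrac12(1-\tau)-\theta .
\]
Conjugation by $y$ then substitutes $\eta-\tau$ for $\eta$, and $\epsilon_Z(t)$ substitutes $\eta-w$. If $h$ is a nonzero meromorphic function on $\bC$, the element $h(\eta)\cdot y$ is invertible and obeys the same commutation rule as $y$. So there is a unique automorphism $[h]$ which fixes $\cM$ and sends $y$ to $h(\eta)\cdot y$. It multiplies $y^k$ by
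\begin{equation}\label{hk}
h_k(\tau,\eta)=\prod_{j=0}^{k-1}h(\eta-j\tau)\quad(k\geq0),\qquad h_k(\tau,\eta)=\prod_{j=k}^{-1}h(\eta-j\tau)^{-1}\quad(k<0).
\end{equation}
Evaluating on $\cM$ and on $y$ gives the rules
\begin{gather}
[h]\circ[h']=[hh'],\qquad\epsilon_Z(t)^{-1}\circ[h(\eta)]\circ\epsilon_Z(t)=[h(w+\eta)],\label{rule1}\\
\Ad_f=[h]\quad\text{if}\quad f(\tau,\eta)=h(\eta)\cdot f(\tau,\eta-\tau).\label{rule2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{main}]
The automorphisms in the statement are
\[
\Psi_+(t)=[\Lambda(w,\eta)],\qquad\Psi_-(t)=[\Lambda(-w,1-\eta)]^{-1}.
\]
We have $\DT_q(\ell_+)=\bE_q(e^{-2\pi i\eta})^{-1}$ and $\DT_q(\ell_-)=\bE_q(qe^{2\pi i\eta})^{-1}$. Since $\bE_q(u)=(1-u)\,\bE_q(qu)$, rule \eqref{rule2} gives
\begin{equation}\label{S}
\bS_q(\ell_\pm)^{\pm1}=\big[1-e^{\mp2\pi i\eta}\big]^{-1}.
\end{equation}
Condition (qRH1) says that $\Psi_-(t)^{-1}\circ\Psi_+(t)=\epsilon_Z(t)^{-1}\circ\bS_q(\ell_\pm)^{\pm1}\circ\epsilon_Z(t)$ when $\mp\Im(w)>0$. By \eqref{rule1} and \eqref{S}, this is Proposition \ref{key}(b).

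By \eqref{hk}, the map $\Psi_\pm(t)$ multiplies $f(\tau,\theta)\cdot y^k$ by finitely many factors $\Lambda(\pm w,\eta')$ or their inverses, with each $\eta'$ independent of $t$. So (qRH2) follows from Proposition \ref{key}(a). The map $\Phi_\pm(t)$ produces the same factors times $f(\tau,\theta-w)$, and is therefore meromorphic. A nonzero meromorphic germ at $w=0$ lies between two powers of $|w|$ in modulus, so (qRH3) follows from Proposition \ref{key}(c).
\end{proof}

\subsection{The adjoint form}

The same notation gives the result of \cite[Section 3.8]{BBS}.

\begin{thm}
We have $\Psi_\pm(t)=\Ad_{\psi_\pm(t)}$, where $\psi_\pm(t)=F\big(\pm w,\frac{1+\tau}2\mp\theta\gv1,\tau\big)^{-1}$.
\end{thm}

\begin{proof}
Here $\psi_+=F(w,\eta+\tau\gv1,\tau)^{-1}$ and $\psi_-=F(-w,1-\eta\gv1,\tau)^{-1}$. Apply \eqref{rule2} and Proposition \ref{F}(a).
\end{proof}

\section{The general case}

In this section we treat finite, uncoupled, palindromic and integral refined BPS structures, in the setting of the corrected arXiv version of \cite[Section 5]{BBS}. No further analysis is needed.

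\subsection{Statement of the problem}

The data are a lattice $\Gamma=\Gamma_e\oplus\Gamma_m$ with an integral skew form vanishing on each summand, a homomorphism $Z\colon\Gamma\to\bC$, and integers
\[
\Omega_n(\gamma)=\Omega_{-n}(\gamma)=\Omega_n(-\gamma),\qquad(\gamma,n)\in\Gamma\times\bZ .
\]
Call a pair $p=(\gamma,n)$ active if $\Omega_n(\gamma)\neq0$. There are finitely many active pairs, and each has $\gamma\in\Gamma_e$ and $Z(\gamma)\neq0$. The rays $\bR_{>0}\cdot Z(\gamma)$ are also called active. All products below run over active pairs.

Now let $\cM$ be the field of meromorphic functions of $(\tau,\theta)\in\cH\times\Hom(\Gamma_e,\bC)$. The algebra is $\qT=\bigoplus_{\beta\in\Gamma_m}\cM\cdot y_\beta$, with
\[
y_\beta*y_{\beta'}=y_{\beta+\beta'},\qquad y_\beta*f(\tau,\theta)=f(\tau,\theta+\tau\langle\beta,-\rangle)\cdot y_\beta .
\]
The automorphism $\epsilon_Z(t)$ translates $\theta$ by the restriction of $Z/2\pi it$ and multiplies $y_\beta$ by $e^{Z(\beta)/t}$. For an active pair put
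\[
e_p=(-1)^n\,\Omega_n(\gamma),\qquad w_p=\frac{Z(\gamma)}{2\pi it},\qquad\eta_p=\tfrac12(1+n)(1-\tau)-\theta(\gamma).
\]
Then $e^{-2\pi i\eta_p}=(-e^{\pi i\tau})^{n+1}e^{2\pi i\theta(\gamma)}$, so the automorphisms of \cite[Section 5.2]{BBS} are
\[
\bS_q(\ell)=\Ad_{\DT_q(\ell)},\qquad\DT_q(\ell)=\prod_{Z(\gamma)\in\ell}\bE_q\big(e^{-2\pi i\eta_p}\big)^{-e_p}.
\]

For each non-active ray $r$, let $\bH_r$ be the open half-plane centered on $r$. We seek meromorphic maps $\Phi_r\colon\bH_r\to\Aut\qT$ of bounded growth, with $\Phi_r(t)\circ\epsilon_Z(t)\to\id$ as $t\to0$ in $\bH_r$. When $r_-,r_+$ bound an acute sector $\Delta$ and are in clockwise order, we require
\begin{equation}\label{jump}
\Phi_{r_+}(t)=\Phi_{r_-}(t)\circ\prod_{\ell\subset\Delta}\bS_q(\ell),\qquad t\in\bH_{r_-}\cap\bH_{r_+}.
\end{equation}

\subsection{Solution in the general case}

With $h_k$ as in \eqref{hk}, define
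\[
[h]_p\colon f\cdot y_\beta\mapsto f\cdot h_{\langle\beta,\gamma\rangle}(\tau,\eta_p)\cdot y_\beta .
\]
These maps are automorphisms because $h_{k+l}(\tau,\eta)=h_k(\tau,\eta)\,h_l(\tau,\eta-k\tau)$. They commute with one another, and obey \eqref{rule1} and \eqref{rule2} with $w_p,\eta_p$ in place of $w,\eta$.

\begin{thm}
A solution is given by $\Phi_r(t)=\Psi_r(t)\circ\epsilon_Z(t)^{-1}$, where
\[
\Psi_r(t)=\prod_{Z(\gamma)\in i\bH_r}[\Lambda(w_p,\eta)]_p^{\,e_p}=\Ad_{\psi_r(t)},\qquad\psi_r(t)=\prod_{Z(\gamma)\in i\bH_r}F(w_p,\eta_p+\tau\gv1,\tau)^{-e_p}.
\]
\end{thm}

Writing out \eqref{hk} with $\lambda=2j+1$ gives the formula of \cite[Section 5.3]{BBS}.

\begin{proof}
The two expressions for $\Psi_r(t)$ agree by \eqref{rule2} and Proposition \ref{F}(a). If $Z(\gamma)\in i\bH_r$ and $t\in\bH_r$, then $w_p$ stays in a closed subsector of $\Pi$. The conditions at $0$ and $\infty$ therefore follow from Proposition \ref{key}(a) and (c), as in the proof of Theorem \ref{main}.

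For $-p=(-\gamma,-n)$ we have $e_{-p}=e_p$, $w_{-p}=-w_p$ and $\eta_{-p}=1-\tau-\eta_p$. The substitution $j\mapsto-1-j$ in \eqref{hk} then shows that $[h(\eta)]_{-p}=[h(1-\eta)]_p^{-1}$. In passing from $r_-$ to $r_+$, the product defining $\Psi_r$ gains the pairs $p$ with $Z(\gamma)\in\Delta$ and loses their negatives. For these pairs $\Im(w_p)<0$ on $\bH_{r_-}\cap\bH_{r_+}$, so Proposition \ref{key}(b) gives
\[
\Psi_{r_-}^{-1}\circ\Psi_{r_+}=\prod_{Z(\gamma)\in\Delta}\big[\Lambda(w_p,\eta)\,\Lambda(-w_p,1-\eta)\big]_p^{\,e_p}=\prod_{Z(\gamma)\in\Delta}\big[1-e^{-2\pi i(w_p+\eta)}\big]_p^{-e_p}.
\]
As in \eqref{S}, we have $\bS_q(\ell)=\prod_{Z(\gamma)\in\ell}[1-e^{-2\pi i\eta}]_p^{-e_p}$. Now \eqref{jump} follows from \eqref{rule1}.
\end{proof}

\appendix

\section{A Stirling formula for the multiple gamma functions}

This Appendix proves Proposition \ref{F}. The expansion in part (b) is derived in \cite{BBS} from a Mellin-Barnes integral, a Lerch formula, growth estimates for $\zeta_N$, and the unshifted expansion of \cite{Ru}. Proofs using other integral representations are also available \cite{FO,Ka}. Here we telescope once more, following Barnes \cite{Barnes,No}. The notation is that of Section \ref{double}.

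\begin{thm}\label{stirling}
The function $\log\Gamma_N(x\gv\ua)$ is holomorphic in $(x,\ua)$ for $x\in\Sigma$. For fixed $\eta\in\bC$, as $w\to\infty$ in a closed subsector of $\Sigma$,
\[
\log\Gamma_N(w+\eta\gv\ua)\sim(-1)^N\sum_{k\geq0}\frac{B_{N,k}(\eta\gv\ua)}{k!}\,L^{(k)}(w),\qquad L(w)=\frac{w^N}{N!}\Big(\sum_{j=1}^N\frac1j-\log w\Big).
\]
\end{thm}

\begin{proof}
Enlarge the subsector so that it contains the $a_i$. The cone spanned by the $a_i$ contains no line and does not meet $-\Sigma$. By compactness there is thus a $\delta>0$ such that, on the subsector,
\begin{equation}\label{cone}
|w+\un\cdot\ua|\geq\delta\big(|w|+|\un|\big),\qquad\un\in\bZ_{\geq0}^N .
\end{equation}
Fix $m\geq0$, write $\partial=\partial_w$, and let $D$ be the product of the $N$ difference operators $f(w)\mapsto f(w)-f(w+a_i)$. Put
\[
P(s,w)=\frac{w^{N-s}}{(1-s)\cdots(N-s)},\qquad T(u)=(-1)^N\sum_{k=0}^{N+m}B_{N,k}(\eta\gv\ua)\,\frac{u^k}{k!},
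\]
so that $\partial^NP=w^{-s}$ and $\partial_sP|_{s=0}=L$. For large $w$, Taylor's theorem gives
\[
R(s,w):=(w+\eta)^{-s}-D\,T(\partial)P=\sum_jc_j\,\partial^jP,\qquad\sum_jc_ju^j=u^Ne^{\eta u}-T(u)\prod_i(1-e^{a_iu}).
\]
By \eqref{bern}, $c_j=0$ for $j\leq2N+m$. Hence $R(s,w)=w^{-s-N-m-1}\rho(s,1/w)$, where $\rho$ is holomorphic for $s\notin\{1,\dots,N\}$ and small $1/w$. Moreover $\rho(0,\cdot)=0$, since $P(0,w)$ is a polynomial of degree $N$.

Sum the definition of $R$ over the points $w+\un\cdot\ua$. For $\Re(s)>N$ the function $T(\partial)P$ vanishes at infinity and the differences telescope, so
\begin{equation}\label{tele}
\zeta_N(s,w+\eta\gv\ua)=T(\partial)P(s,w)+\sum_{\un}R(s,w+\un\cdot\ua).
\end{equation}
By \eqref{cone} the last sum converges locally uniformly in all the variables for $\Re(s)>-m-1$ and $s\notin\{1,\dots,N\}$. This continues $\zeta_N$ to $s=0$. When $\eta=0$ it does so for every $w\in\Sigma$, which proves the first claim. Finally $\partial_sR(0,w)=O(|w|^{-N-m-1})$, so differentiating \eqref{tele} at $s=0$ and using \eqref{cone} gives
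\[
\log\Gamma_N(w+\eta\gv\ua)=T(\partial)L(w)+O\big(|w|^{-m-1}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{F}]
Take $N=2$. Then $L'=w-w\log w$, $L''=-\log w$, and $L^{(k+2)}=(-1)^k(k-1)!\,w^{-k}$ for $k\geq1$. From \eqref{bern} we have $B_{2,0}=1/a_1a_2$ and
\[
B_{2,2}(w+\eta\gv\ua)=B_{2,0}\,w^2+2B_{2,1}(\eta\gv\ua)\,w+B_{2,2}(\eta\gv\ua).
\]
So the exponential in the definition of $F$ cancels exactly the first three terms in Theorem \ref{stirling}. This proves (b).

For (a), the defining series gives $\Gamma_1(x+1\gv1)=x\,\Gamma_1(x\gv1)$, so the function $\sqrt{2\pi}\,\Gamma_1(x\gv1)/\Gamma(x)$ has period $1$. It tends to $1$ along $x+n$, by Theorem \ref{stirling} and Proposition \ref{key}(a), and hence equals $1$; this is Lerch's formula. The defining series for $N=2$ now gives, when $\Im(x)>0$,
\[
\Gamma_2(x\gv1,\tau)=\Gamma_1(x\gv1)\cdot\Gamma_2(x+\tau\gv1,\tau)=\frac{\Gamma(x)}{\sqrt{2\pi}}\cdot\Gamma_2(x+\tau\gv1,\tau).
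\]
This relation continues $\Gamma_2(x\gv1,\tau)$ meromorphically to $\bC\times\cH$. By \eqref{bern}, replacing $x$ by $x+\tau$ increases $B_{2,2}(x\gv1,\tau)$ by $2x-1$ and $B_{2,1}(x\gv1,\tau)$ by $1$. Comparison with \eqref{Lambda} gives (a).
\end{proof}

\end{document}
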